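# A short proof that the log-concave MLE is computable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Sidiropoulos and Stewart proved that the log-concave maximum likelihood estimator of $n$ points in $\mathbb R^d$ can be approximated in time $\mathrm{poly}(n,d,1/\varepsilon)$. The known proofs rest on the theory of sampling and volume computation for convex bodies. We give a short proof that does not use this theory. We replace tent densities by Lipschitz tents multiplied by a Gaussian, and show that this loses almost no likelihood. One coupling estimate then yields the optimizer, the normalizing constant and the sampler.

## 1. Introduction

Let $x_1,\dots,x_n\in\mathbb R^d$ have convex hull $S$. We assume that $S$ has nonempty interior, since otherwise there is no maximum likelihood estimator (MLE). In particular $n\ge2$. Put $\ell(f)=\sum_i\log f(x_i)$. The MLE $\hat f$ maximizes $\ell$ over upper semicontinuous log-concave densities, and we write $\ell^*=\ell(\hat f)$. We prove the main theorem of [8].

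**Theorem.** *There is a randomized algorithm that, given $x_1,\dots,x_n$ and $\varepsilon,\tau\in(0,1)$, runs in time $\mathrm{poly}(n,d,1/\varepsilon,\log(1/\tau))$ and outputs a description, by $O(nd)$ numbers, of a log-concave density $p$. With probability at least $1-\tau$:*

- *(a) $\ell(p)\ge\ell^*-\varepsilon$.*
- *(b) The description gives a $\mathrm{poly}(n,d)$-time evaluation oracle for $p$.*
- *(c) The description gives a $\mathrm{poly}(n,d,1/\varepsilon)$-time sampler whose law is within total variation distance $\varepsilon$ of $p$.*

We follow the conventions of [8]. Real arithmetic and uniform or Gaussian random numbers have unit cost, and a linear program with $O(n+d)$ variables and constraints costs $\mathrm{poly}(n,d)$. As in [8, Algorithm 1] and [1], the evaluation oracle uses a precomputed estimate of the normalizing constant. Ours returns $c\,p(x)$, where $c$ does not depend on $x$ and $|\log c|\le\varepsilon/n$.

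### Previous proofs

Cule, Samworth and Stewart [7] showed that $\log\hat f$ is a *tent*: the least concave function lying above some points $(x_i,y_i)$. Their algorithm takes time exponential in $d$.

The theorem was proved in [8]. Independently, Axelrod and Valiant [2] obtained a running time that also depends on the size of the optimal heights $y_i$, using the rounding and hit-and-run algorithms of Lovász and Vempala [13]. The merged paper [1] contains the simplest proof we know of. Later, Chen, Mazumder and Samworth [6] developed methods that are faster in practice, but their smoothness and variance bounds grow exponentially with $d$.

The proofs in [1, 8] run stochastic subgradient descent on $y$. Their main work is to sample from a tent density and to normalize it. They cut the density into level sets, apply the sampling and volume algorithms of Kannan, Lovász and Simonovits [11] to each, and recombine the results by rejection sampling.

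### What is new

A tent density drops abruptly to zero at the boundary of a polytope. We optimize over a different family, whose members have no boundary and are strongly log-concave. The new ingredient is Lemma 1, which shows that this family contains a near-maximizer with polynomially bounded parameters. This changes the proof as follows.

| Step | In [1, 8] | Here |
|---|---|---|
| Bounded near-optimal parameter | Structure theorem [7] and a level-set estimate [5] | Two dilations (Lemma 1) |
| Sampling | Convex-body sampling and volume algorithms [11], separation oracle, level sets, rejection | One recursion (Lemma 2) |
| Optimization | Subdifferential calculus and a cited convergence theorem, extended to biased gradients | Jensen's inequality and a telescoping sum |
| Normalization | Volumes of all level sets and an acceptance probability | One expectation |

The gain is in simplicity. Our polynomial has large degree, and we claim no improvement in running time.

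Several ideas are borrowed. The gradient update comes from [2, 8], and the idea of bounding the heights by comparison with the uniform density comes from [8]. Lemma 2 adapts the synchronous coupling arguments of Durmus and Moulines [9] and Lehec [12]. Replacing a support constraint by a penalty for Langevin sampling appears in [4]. We normalize by thermodynamic integration [10]; see also [3].

Besides linear programming duality and standard inequalities, we use one classical fact (see [14, Theorem 2.1]). It says nothing about rates of convergence.

**Fact (stationarity of the Langevin diffusion).** *Let $q$ be a smooth positive density on $\mathbb R^d$ with $\nabla\log q$ Lipschitz. Let $W$ be a standard Brownian motion, and let $Y_0\sim q$ be independent of $W$. Then $dY_t=\nabla\log q(Y_t)\,dt+\sqrt2\,dW_t$ has a solution for all $t\ge0$, and $Y_t\sim q$ for every $t$.*

## 2. Lipschitz tents

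Write $|\cdot|$ for the Euclidean norm, $\Delta$ for the probability simplex in $\mathbb R^n$, and $u=(1/n,\dots,1/n)$. Set
$$\alpha=\frac{\varepsilon}{5n},\qquad B=2nd\log(2n),\qquad \lambda=(B+d)\Big(1+\frac1\alpha\Big),\qquad L=\frac{n\lambda}{\alpha},\qquad G=L\sqrt d .$$

An invertible affine change of variables shifts all log-likelihoods by the same known constant and preserves total variation distance. After centering and whitening the data, we may therefore assume that $\sum_i x_i=0$ and $\sum_i x_ix_i^{\mathsf T}=\alpha^2I$. Then
$$\{w:|w|\le\alpha/n\}\subseteq S\subseteq\{w:|w|\le\alpha\}. \tag{1}$$
Indeed, $x_ix_i^{\mathsf T}\preceq\alpha^2I$ gives $|x_i|\le\alpha$. If $|w|\le\alpha/n$, then $w=\sum_i\big(\frac1n+\alpha^{-2}\langle w,x_i\rangle\big)x_i$ is a convex combination.

For $y\in\mathbb R^n$ and $x\in\mathbb R^d$, define the *Lipschitz tent*
$$h_y(x)=\max_{a\in\Delta}\Big(\langle a,y\rangle-L\Big\|x-\sum_i a_ix_i\Big\|_1\Big)=\max_{a\in\Delta}\ \min_{\theta\in[-L,L]^d}\ \sum_i a_i\big(y_i+\langle\theta,x-x_i\rangle\big).$$
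This is the usual Lipschitz (Pasch–Hausdorff) envelope of the tent. One linear program and its dual give $h_y(x)$ and a saddle point $a=a(y,x)$, $\theta=\theta(y,x)$. Holding $a$ fixed, or holding $\theta$ fixed, shows that for all $y'$ and $x'$,
$$h_{y'}(x)\ge h_y(x)+\langle a,y'-y\rangle,\qquad h_y(x')\le h_y(x)+\langle\theta,x'-x\rangle. \tag{2}$$
Since $|a|\le1$ and $|\theta|\le G$, the function $h_y(x)$ is convex and $1$-Lipschitz in $y$, and concave and $G$-Lipschitz in $x$.

For any Lipschitz $h:\mathbb R^d\to\mathbb R$, put
$$Z(h)=\int e^{h(x)-|x|^2/2}\,dx,\qquad p_h(x)=\frac{e^{h(x)-|x|^2/2}}{Z(h)} .$$
We will minimize
$$F(y)=\log Z(h_y)-\langle u,y\rangle .$$
This function is convex, by Hölder's inequality and the convexity of $h_y(x)$ in $y$. The density $p_{h_y}$ is continuous and log-concave. Since $h_y(x_i)\ge y_i$ and $|x_i|^2/2\le\alpha$,
$$\ell(p_{h_y})/n\ge-F(y)-\alpha. \tag{3}$$

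**Lemma 1.** *There is $y^*\in\mathbb R^n$ with $|y^*|\le B$ and $F(y^*)\le-\ell^*/n+\alpha$.*

*Proof.* Write $\hat f=me^{\varphi}$, where $m=\max_i\hat f(x_i)$. Put $y_i^*=\varphi(x_i)\le0$ and $b=\|y^*\|_1$. Then $\ell^*/n=\log m-b/n$, and concavity gives $\varphi\ge-b$ on $S$.

Shrink $S$ by the factor $1/(2n)$ towards a data point at which $\varphi=0$. On the shrunken copy, concavity gives $\varphi\ge-b/(2n)$. Hence
$$1=\int\hat f\ \ge\ m\,e^{-b/(2n)}(2n)^{-d}\operatorname{vol}S .$$
The likelihood of $\hat f$ is at least that of the uniform density on $S$, so $m\operatorname{vol}S\ge e^{b/n}$. Together these give $e^{b/(2n)}\le(2n)^d$. Thus $|y^*|\le b\le B$.

Next fix $x\in\mathbb R^d$. Let $a=a(y^*,x)$, $z=\sum_i a_ix_i$ and $s_0=(n/\alpha)\|x-z\|_1$, so that
$$h_{y^*}(x)=\langle a,y^*\rangle-\lambda s_0 .$$
For $s>s_0$, the point $w=(x-z)/s$ lies in $S$ by (1). Since $x=z+sw$, concavity gives
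$$\varphi\Big(\frac{x}{1+s}\Big)\ \ge\ \frac{\varphi(z)+s\varphi(w)}{1+s}\ \ge\ \frac{\langle a,y^*\rangle-sB}{1+s}\ \ge\ \langle a,y^*\rangle-sB .$$
The last step holds because the numerator is nonpositive. Therefore
$$e^{h_{y^*}(x)}=\int_{s_0}^\infty\lambda e^{-\lambda s}e^{\langle a,y^*\rangle}\,ds\ \le\ \int_0^\infty\lambda e^{-(\lambda-B)s}\,e^{\varphi(x/(1+s))}\,ds .$$
Integrate over $x$, using $\int e^{\varphi(x/(1+s))}\,dx=(1+s)^d/m\le e^{ds}/m$. This gives
$$Z(h_{y^*})\le\frac1m\cdot\frac{\lambda}{\lambda-B-d}=\frac{1+\alpha}{m}.$$
Hence $F(y^*)\le\alpha-\log m+b/n=\alpha-\ell^*/n$. ∎

## 3. One coupling estimate

Let $h$ be concave and $G$-Lipschitz, with a measurable choice of supergradient $\theta(x)$. For $h=h_y$, this is supplied by (2). Put $M=G+\sqrt{2d}$. For $\delta\in(0,1)$, define the following procedure.

> **Sample$(h,\delta)$.** Let $\eta=(\delta/(4M))^4$ and $N=\lceil\eta^{-1}\log(1/\eta)\rceil$. Start at $X=0$, and repeat $N$ times
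> $$X\leftarrow(1-\eta)X+\eta\,\theta(X)+\sqrt{2\eta}\,\xi ,$$
> each time with a fresh standard Gaussian vector $\xi$. Return $X$.

**Lemma 2.** *Let $X=\mathrm{Sample}(h,\delta)$ and $Y\sim p_h$. Then $\mathbb E|X|^2\le M^2$ and $\mathbb E|Y|^2\le M^2$. Moreover, for every $K$-Lipschitz $\psi:\mathbb R^d\to\mathbb R$,*
$$|\mathbb E\psi(X)-\mathbb E\psi(Y)|\le K\delta .$$

*Proof.* Unroll the recursion. Each iterate is a vector of norm at most $G$ plus a centered Gaussian vector with covariance at most $\frac{2\eta}{1-(1-\eta)^2}I\preceq2I$. So each iterate has $L^2$ norm at most $M$. For $Y$, integration by parts gives
$$\mathbb E|Y|^2=d+\mathbb E\langle Y,\nabla h(Y)\rangle\le d+\tfrac12\mathbb E|Y|^2+\tfrac12G^2 ,$$
so $\mathbb E|Y|^2\le2d+G^2\le M^2$.

Fix $\kappa>0$. Convolving $h$ with a narrow Gaussian gives a smooth, concave, $G$-Lipschitz function $g$ with Lipschitz gradient and $|g-h|\le\kappa$. Let $Y_t$ be the stationary diffusion given by the Fact for $q=p_g$:
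$$dY_t=(\nabla g(Y_t)-Y_t)\,dt+\sqrt2\,dW_t .$$
Drive the recursion by the same Brownian motion. That is, set $X_0=0$ and, for $s\in\{0,\eta,2\eta,\dots\}$ and $s\le t\le s+\eta$, set
$$X_t=X_s+(t-s)\big(\theta(X_s)-X_s\big)+\sqrt2\,(W_t-W_s).$$
Then $X_{N\eta}$ has the law of $X$. On the interval $[s,s+\eta]$, write
$$D=X_t-Y_t,\qquad V=X_t-X_s,\qquad v=\theta(X_s)-\nabla g(Y_t).$$
We have $|v|\le2G$ and $\|V\|_{L^2}\le\eta(G+M)+\sqrt{2d\eta}\le2M\sqrt\eta$. The tangent inequalities for the concave functions $h$ and $g$ give
$$\langle v,D-V\rangle=\langle v,X_s-Y_t\rangle\le h(X_s)-h(Y_t)+g(Y_t)-g(X_s)\le2\kappa .$$
The noise cancels in $D$, so $D$ is continuous and piecewise $C^1$, with $D'=v-D+V$. Consequently,
$$\begin{aligned}\frac{d}{dt}|D|^2&=2\langle v,D-V\rangle+2\langle v,V\rangle-2|D|^2+2\langle V,D\rangle\\&\le4\kappa+4G|V|+|V|^2-|D|^2 .\end{aligned}$$
Multiply by $e^t$, integrate over $[0,N\eta]$, and take expectations. Since $\mathbb E|Y_0|^2\le M^2$ and $e^{-N\eta}\le\eta$,
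$$\mathbb E|X_{N\eta}-Y_{N\eta}|^2\le\eta M^2+4\kappa+8GM\sqrt\eta+4M^2\eta\le13M^2\sqrt\eta+4\kappa .$$
The right side equals $\frac{13}{16}\delta^2+4\kappa$, which is at most $\delta^2$ for small $\kappa$. Hence $|\mathbb E\psi(X)-\int\psi\,p_g|\le K\delta$. Let $\kappa\to0$, using $e^{-2\kappa}\le p_g/p_h\le e^{2\kappa}$. ∎

## 4. Proof of the theorem

Each part applies Lemma 2 to a different test function. Set
$$\delta=\frac{\alpha}{2G},\qquad R=\frac{B^2}{\alpha},\qquad T=\big\lceil32(R/\alpha)^2\log(2/\tau)\big\rceil .$$

### (a) Maximizing the likelihood

> Start at $y^1=0$. For $k=1,\dots,T$, compute
> $$X^k=\mathrm{Sample}(h_{y^k},\delta),\qquad a^k=a(y^k,X^k),\qquad y^{k+1}=y^k-\frac RT\,(a^k-u).$$
> Output $\bar y=\frac1T\sum_{k=1}^Ty^k$. The hypothesis is $p=p_h$, where $h=h_{\bar y}$.

Take $y^*$ from Lemma 1 and put $\psi_k=h_{y^k}-h_{y^*}$. This function is $2G$-Lipschitz. Since $|a^k-u|^2=|a^k|^2-1/n\le1$, we have $|y^k|\le R$. Hence $|\psi_k|\le|y^k-y^*|\le2R$.

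Let $\mathbb E_k$ denote expectation conditional on the steps before step $k$. Jensen's inequality and Lemma 2 give
$$\log\frac{Z(h_{y^k})}{Z(h_{y^*})}=-\log\int e^{-\psi_k}\,p_{h_{y^k}}\le\int\psi_k\,p_{h_{y^k}}\le\mathbb E_k\psi_k(X^k)+\alpha .$$
By (2), $\psi_k(X^k)\le\langle a^k,y^k-y^*\rangle$. Writing $\zeta_k=\mathbb E_k\psi_k(X^k)-\psi_k(X^k)$, we obtain
$$F(y^k)-F(y^*)\le\langle a^k-u,\,y^k-y^*\rangle+\zeta_k+\alpha. \tag{4}$$

We average (4) over $k$. The update rule gives
$$|y^{k+1}-y^*|^2\le|y^k-y^*|^2-\frac{2R}T\langle a^k-u,\,y^k-y^*\rangle+\frac{R^2}{T^2}.$$
Summing these inequalities shows that the inner products have average at most $\frac{B^2}{2R}+\frac R{2T}\le\alpha$.

The $\zeta_k$ are martingale differences with $|\zeta_k|\le4R$. By Azuma's inequality, their average exceeds $\alpha$ with probability at most $e^{-\alpha^2T/(32R^2)}\le\tau/2$. Outside this event, convexity of $F$ and Lemma 1 give
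$$F(\bar y)\le F(y^*)+3\alpha\le-\ell^*/n+4\alpha. \tag{5}$$
By (3), $\ell(p)\ge\ell^*-5n\alpha=\ell^*-\varepsilon$.

### (b) Evaluating the density

Since $|h|$ grows at most linearly, we may differentiate under the integral sign to get $\frac{d}{ds}\log Z(sh)=\int h\,p_{sh}$. Thus
$$\log Z(h)=\frac d2\log(2\pi)+\int_0^1\Big(\int h\,p_{sh}\Big)\,ds .$$
Draw $s$ uniformly from $[0,1]$, draw $X=\mathrm{Sample}(sh,\delta)$ using the supergradient $s\theta$, and put $U=\frac d2\log(2\pi)+h(X)$. Lemma 2 with $\psi=h$ gives
$$|\mathbb EU-\log Z(h)|\le G\delta=\alpha/2,\qquad \operatorname{Var}U\le\mathbb E\big(h(X)-h(0)\big)^2\le G^2M^2 .$$
By Chebyshev's inequality, the mean of $\lceil16G^2M^2/\alpha^2\rceil$ independent copies of $U$ is within $\alpha/2$ of $\mathbb EU$ with probability at least $3/4$. Let $A$ be a median of $\lceil8\log(2/\tau)\rceil$ independent such means. By Hoeffding's inequality, $|A-\log Z(h)|\le\alpha$ except with probability $\tau/2$.

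The description of $p$ consists of the data, the affine map, $L$, $\bar y$ and $A$. Given $x$, the oracle solves one linear program and returns $e^{h(x)-|x|^2/2-A}$. This equals $c\,p(x)$, where $c=Z(h)e^{-A}$ and $|\log c|\le\alpha$.

### (c) Sampling

Let $\sigma=\varepsilon/(4M^2)$. The sampler returns $X+\sigma\xi$, where $X=\mathrm{Sample}(h,\sigma\varepsilon/4)$ and $\xi$ is an independent standard Gaussian vector. For the analysis, let $Y\sim p$ be independent of $\xi$.

Translating a locally Lipschitz density $q$ by a vector $w$ moves it by at most $\frac12\int|\langle w,\nabla q\rangle|$ in total variation, by the fundamental theorem of calculus. We use this twice.

For the density of $\sigma\xi$, the bound is $\mathbb E|\langle w,\xi\rangle|/(2\sigma)\le|w|/\sigma$. So for every Borel set $E$, the function $\psi(x)=\Pr(x+\sigma\xi\in E)$ is $(1/\sigma)$-Lipschitz. Lemma 2 gives
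$$d_{\rm TV}(X+\sigma\xi,\ Y+\sigma\xi)\le\varepsilon/4 .$$

For the density $p$, the bound is at most $\frac12|w|\,\mathbb E|\nabla h(Y)-Y|\le M|w|$. Averaging over $w=\sigma\xi$ gives
$$d_{\rm TV}(Y+\sigma\xi,\ Y)\le M\sigma\sqrt d\le\varepsilon/4 .$$
The sampler's law is therefore within $\varepsilon/2$ of $p$.

### Running time and failure probability

The quantities $1/\alpha$, $G$, $M$, $R$, $1/\delta$ and $1/\sigma$ are all at most $\mathrm{poly}(n,d,1/\varepsilon)$. Each call to Sample therefore solves $\mathrm{poly}(n,d,1/\varepsilon)$ linear programs. Computing $\bar y$ and $A$ takes $\mathrm{poly}(n,d,1/\varepsilon)\log(2/\tau)$ calls, and the sampler takes one. The two failure events have total probability at most $\tau$. This proves the theorem. ∎

## 5. Remark: the output can also be a tent density

The theorem allows any log-concave output, but the same $\bar y$, $A$ and sampler also serve for the ordinary tent density used in [1, 8]. For $x\in S$, let
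$$\bar h(x)=\max\Big\{\langle a,\bar y\rangle:\ a\in\Delta,\ \sum_i a_ix_i=x\Big\}.$$
Put $\bar Z=\int_Se^{\bar h}$ and $q=e^{\bar h}\mathbf 1_S/\bar Z$.

On $S$ we have $\bar h\le h$ and $|x|^2/2\le\alpha$, so $e^{\bar h}\le e^\alpha Z(h)\,p$. Integrating shows that $r=\log(Z(h)/\bar Z)$ satisfies $r\ge-\alpha$. By (5),
$$\ell^*/n\ \ge\ \ell(q)/n\ \ge\ \langle u,\bar y\rangle-\log\bar Z\ \ge\ \ell^*/n-4\alpha+r .$$
Hence $\ell(q)\ge\ell^*-\varepsilon$ and $r\le4\alpha$. It follows that $|A-\log\bar Z|\le5\alpha=\varepsilon/n$. Also $q\le e^{5\alpha}p$, so $d_{\rm TV}(p,q)\le5\alpha\le\varepsilon/2$. Thus (a), (b) and (c) hold for $q$ as well.
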